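\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[The vanishing friction limit]{A short proof of the vanishing friction limit for the Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Langevin equation; vanishing friction; Smoluchowski--Kramers approximation; maximum principle}
\subjclass[2020]{35B25, 35B40, 35B50}

\begin{abstract}
Ishii, Souganidis and Tran identified the limit of the Dirichlet problem for the overdamped Langevin equation when the friction vanishes on a subdomain. We give a short proof of their theorem. One comparison argument, with a barrier independent of the regularization, handles both the equation and its adjoint, and their growth condition on the friction is no longer needed. We also derive their small mass limit from a single supersolution.
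\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two limits for the Langevin equation
\[
\mu\ddot x^\mu=b(x^\mu)-\lam(x^\mu)\dot x^\mu+\sigma(x^\mu)\dot W ,
\]
where $\mu$ is the mass, $b$ the force, $\lam$ the friction and $W$ a Brownian motion. Put $a=\sigma\sigma^t$. The position $x$ and the velocity $y$ form a diffusion with generator
\[
L^\mu v=\frac1{2\mu^2}a_{ij}v_{y_iy_j}+\frac1\mu(b_i-\lam y_i)v_{y_i}+y_iv_{x_i}.
\]
If $\lam$ stays away from zero and $\mu\to0$, the velocity drops out and the generator becomes
\[
Lv=\frac1{2\lam}a_{ij}\Big(\frac{v_{x_i}}\lam\Big)_{x_j}+\frac1\lam b_iv_{x_i}.
\]
This is the Smoluchowski--Kramers approximation. For variable friction it was studied by Freidlin and Hu \cite{FH} and by Hottovy, McDaniel, Volpe and Wehr \cite{HMVW}. Its pde form, Theorem~\ref{thm:mass} below, is due to Ishii, Souganidis and Tran \cite{IST}.

Our main subject is the second limit, in which $\lam$ vanishes on a subdomain $V$ of a domain $U$. One replaces $\lam$ by $\lam+\ep$ and lets $\ep\to0$ in
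\begin{equation}\label{Dir}
L_\ep u^\ep:=a_{ij}\Big(\frac{u^\ep_{x_i}}{\lam+\ep}\Big)_{x_j}+2b_iu^\ep_{x_i}=0\ \text{ in }U,\qquad u^\ep=g\ \text{ on }\pl U.
\end{equation}
Freidlin, Hu and Wentzell \cite{FHW} introduced this regularization and found the limiting diffusion in one dimension and in a two dimensional model. The main theorem of \cite{IST} treats \eqref{Dir} in any dimension. It says that $u^\ep$ converges uniformly to a function which is constant on $\ol V$, and that a flux condition on $\pl U$ selects the constant. The flux is weighted by the limit $m$ of the invariant densities $m^\ep$ of $L_\ep$. Limits of a similar kind arise from pockets of large diffusivity; see Freidlin, Koralov and Wentzell \cite{FKW}.

The proof in \cite{IST} is the only one we know. It shows that relaxed upper and lower limits satisfy a Neumann problem on $V$ in the viscosity sense, and then invokes a strong maximum principle for semicontinuous solutions. This is done twice, for $u^\ep$ and for $m^\ep$, each time with its own barrier lemma. It also uses a uniform bound on $m^\ep$, and it derives the uniqueness of $m$ from gradient estimates for a family of auxiliary Dirichlet problems. We replace all of this by three observations.

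\begin{enumerate}
\item A strict supersolution of the Neumann problem outside a small ball in $V$, plus a function of the distance to $V$, is a barrier for all small $\ep$. It bounds the oscillation near $\ol V$ directly by the oscillation on the ball.
\item This barrier tolerates a right hand side that is small compared with the singular drift. The adjoint equation takes exactly this form once $m^\ep$ is divided by the invariant density of the Neumann problem on $V$. So the same lemma applies to it. We normalize $m^\ep$ by its maximum and need no a priori bound.
\item The uniqueness of $m$ follows by looking at the extrema of a quotient of two solutions.
\end{enumerate}

Several ideas come from \cite{IST}: the passage to the flux condition through Green's formula, the uniqueness argument for the limit of $u^\ep$, the use of the invariant density on $V$, and the correctors in Section~\ref{sec:mass}, which are perturbed test functions in the sense of Evans \cite{E}. Our functions of the distance are variants of the one in \cite[Lemma 4.3]{IST}. Dividing by a positive solution, and obtaining an invariant density as a principal eigenfunction, are classical devices. No result of \cite{IST} is used in the proofs.

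\subsection*{Organization of the paper}
Section~\ref{sec:res} contains the hypotheses and the statements. Section~\ref{sec:mass} treats the small mass limit and is independent of what follows it. The main theorem and the comparison lemma are proved in Section~\ref{sec:van}, and the adjoint problem is handled in Section~\ref{sec:adj}.

\subsection*{Terminology and notation}
Repeated indices are summed, $D$ is the gradient in $x$, and $\nu$ is the outer unit normal of the domain in question. The bounded uniformly continuous functions are denoted by $\BUC$. Consider operators
\[
\cE v=A_{ij}v_{x_ix_j}+\beta\cdot Dv+cv,\qquad \cB v=\gamma\cdot Dv+c'v,\qquad A>0,\quad\gamma\cdot\nu>0 .
\]
As in \cite{IST}, a problem $\cE v=0$ in $V$, $\cB v=0$ on $\pl V$ is understood in the viscosity sense. A function $v\in C(\ol V)$ is a subsolution if, whenever $\phi\in C^2(\ol V)$ and $v-\phi$ has a local maximum $0$ at $x\in\ol V$, either $\cE\phi(x)\ge0$, or $x\in\pl V$ and $\cB\phi(x)\le0$. It is a solution if $v$ and $-v$ are subsolutions. Classical solutions in $C^2(\ol V)$ are solutions in this sense.

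Sections~\ref{sec:van} and \ref{sec:adj} use three textbook facts. In (S) and (KR), $\Omega$ is a bounded $C^{2,\al}$ domain.

\begin{itemize}
\item[(S)] \emph{Schauder theory} \cite[Chapter 6]{GT}. Let $\cE$ be uniformly elliptic with $C^{0,\al}(\ol\Omega)$ coefficients, and let $\cB$ have $C^{1,\al}$ coefficients. For the Dirichlet condition and for $\cB$, uniqueness implies solvability in $C^{2,\al}(\ol\Omega)$, with a bounded solution operator on the natural H\"older spaces of data. Locally, in the interior and up to the boundary, the $C^{2,\al}$ norm of a solution is bounded in terms of its supremum, the ellipticity and obliqueness constants, and the local H\"older norms of the coefficients and data.
\item[(MP)] \emph{The strong maximum principle and Hopf's lemma} \cite[Section 3.2]{GT}. Let $\cE$ have continuous coefficients in a connected open set, where $v\in C^2$, $v\ge0$, $v\not\equiv0$ and $\cE v\le0$. Then $v>0$ in that set. Moreover, $\cB v<0$ at each boundary zero of $v$ near which the boundary is $C^2$, $v$ is $C^1$, and $\cE$ is uniformly elliptic with bounded coefficients. The sign of $c$ is irrelevant.
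\item[(KR)] \emph{The Krein--Rutman theorem} \cite[Theorem 3.2]{A}. If a compact linear operator on $C^{0,\al}(\ol\Omega)$ maps each nonnegative nonzero function to a function positive on $\ol\Omega$, then it has a positive eigenvalue with an eigenfunction positive on $\ol\Omega$.
\end{itemize}

\section{The assumptions and the results}\label{sec:res}

In both problems $a$ is symmetric and, for some constants $0<\theta\le\Theta$,
\begin{equation}\label{ell}
\theta|\xi|^2\le a\xi\cdot\xi\le\Theta|\xi|^2\quad\text{for all }\xi\in\R^n .
\end{equation}

\subsection*{Small mass approximation}
Here we require that
\begin{equation}\label{as0}
\sigma,\ b,\ \lam,\ D\lam\ \text{ are bounded and Lipschitz on $\R^n$, and }\ \theta\le\lam\le\Theta .
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{IST}}]\label{thm:mass}
Assume \eqref{ell} and \eqref{as0}. Let $u^\mu$ be a bounded continuous viscosity solution of $u^\mu_t=L^\mu u^\mu$ on $\R^{2n}\times[0,T]$ with initial value $u_0^\mu\in\BUC(\R^{2n})$, and suppose that $\sup_{x,y}|u^\mu_0(x,y)-u_0(x)|\to0$ as $\mu\to0$. Then $u^\mu$ converges locally uniformly to the unique solution $u\in\BUC(\R^n\times[0,T])$ of $u_t=Lu$, $u(\cdot,0)=u_0$.
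\end{thm}

\subsection*{Vanishing friction}
Fix $\al\in(0,1)$ and let $d$ be the signed distance to $\pl V$, negative in $V$. The hypotheses are \eqref{ell} on $\ol U$ and the following:
\begin{gather}
U,\,V\text{ are nonempty bounded connected open sets of class $C^{2,\al}$, and }\ol V\subset U;\label{as1}\\
a,b,\lam,g\in C^{2,\al}(\ol U),\qquad \lam=0\text{ on }\ol V,\qquad\lam>0\text{ on }\ol U\setminus\ol V;\label{as2}\\
\begin{gathered}
\lam=\lam_0(d)\text{ near }\pl V,\text{ where }\lam_0\in C^2(\R)\text{ is nondecreasing,}\\
\text{zero on }(-\infty,0]\text{ and positive on }(0,\infty).
\end{gathered}\label{as3}
\end{gather}
In \cite{IST} it is also assumed that $r\lam_0'(r)\le C_0\lam_0(r)$. That inequality forces $\lam_0(r)\ge\lam_0(1)r^{C_0}$ on $(0,1)$, so it excludes every $C^\infty$ friction. We do not need it. Note also that $U\setminus\ol V$ may be disconnected.

For $\ep\ge0$, let $J_\ep m$ be the vector field with components
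\[
(J_\ep m)_j=\frac{(a_{ij}m)_{x_i}}{\lam+\ep}-2b_jm .
\]
The operators $J_0$ and $L_0$ are defined on $\ol U\setminus\ol V$. The weight in the flux condition is determined by
\begin{gather}
\dv J_0m=0\ \text{ in }U\setminus\ol V,\qquad J_0m\cdot\nu=0\ \text{ on }\pl U,\label{ad1}\\
(a_{ij}m)_{x_ix_j}=0\ \text{ in }V,\qquad (a_{ij}m)_{x_i}\nu_j=0\ \text{ on }\pl V,\label{ad2}\\
m>0\ \text{ on }\ol U,\qquad \int_Um\,dx=1.\label{ad3}
\end{gather}

\begin{thm}\label{thm:m}
Under \eqref{ell} and \eqref{as1}--\eqref{as3}, the problem \eqref{ad1}--\eqref{ad3} has exactly one solution $m\in C(\ol U)\cap C^2(\ol U\setminus\pl V)$.
\end{thm}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Under \eqref{ell} and \eqref{as1}--\eqref{as3}, the solutions $u^\ep$ of \eqref{Dir} converge uniformly on $\ol U$ as $\ep\to0$. The limit is the only $u\in C(\ol U)\cap C^2(\ol U\setminus\pl V)$ such that
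\begin{gather}
L_0u=0\ \text{ in }U\setminus\ol V,\qquad u=g\ \text{ on }\pl U,\label{out}\\
a_{ij}u_{x_ix_j}=0\ \text{ in }V,\qquad aDu\cdot\nu=0\ \text{ on }\pl V,\label{in}\\
\int_{\pl U}\frac{m\,aDu\cdot\nu}{\lam}\,dS=0,\label{flux}
\end{gather}
where $m$ is the function of Theorem~\ref{thm:m}.
\end{thm}

These are Theorems 2.2 and 2.3 of \cite{IST}, without the growth condition. (In the statement of the latter, the sign of the drift in \eqref{out} is misprinted. The introduction and the proof there have the sign used here.)

\section{The small mass approximation}\label{sec:mass}

We apply the correctors to an approximate solution of the limit equation, and absorb the error with a Lyapunov function.

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Fix $\eta>0$. The operator $L$ is uniformly elliptic with bounded Lipschitz coefficients. Hence initial data with bounded derivatives of all orders give solutions of $v_t=Lv$ in $C^{2+\al,1+\al/2}(\R^n\times[0,T+1])$ for $\al\in(0,1)$; see \cite[Chapter IV, Theorem 5.1]{LSU}. Approximate $u_0$ uniformly by such data, use the comparison principle, and mollify the solution. This yields a function $\phi$, bounded with all its derivatives, such that
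\[
|\phi-u|\le\eta\quad\text{and}\quad|\phi_t-L\phi|\le\eta\quad\text{on }\R^n\times[0,T].
\]
Below, $\mu<1$ and $C$ may depend on $\phi$ but not on $\mu$. Set
\[
p=\frac{D\phi}\lam,\qquad Q_{ij}=\frac{p_{i,x_j}+p_{j,x_i}}{4\lam},\qquad\text{so that}\quad L\phi=a_{ij}Q_{ij}+b\cdot p .
\]
Since $p$, $Dp$ and $Q$ are Lipschitz, they differ by at most $C\mu$ from their mollifications $p^\mu$, $Dp^\mu$ and $Q^\mu$ in $x$ at scale $\mu$, and $p^\mu,Q^\mu$ have first derivatives bounded by $C$. For $\Psi=\phi+\mu\,p^\mu\cdot y+\mu^2Q^\mu y\cdot y$ we compute
\begin{align*}
L^\mu\Psi={}&a_{ij}Q^\mu_{ij}+b\cdot p^\mu+y\cdot(D\phi-\lam p^\mu)+\mu y_iy_j(p^\mu_{i,x_j}-2\lam Q^\mu_{ij})\\
&+2\mu\,Q^\mu b\cdot y+\mu^2y_iy_jy_kQ^\mu_{ij,x_k}.
\end{align*}
The third and fourth terms would vanish without the mollification. Therefore, with $s=\sqrt\mu\,|y|$ and $H=\mu(1+|x|^2)^{1/2}+\mu^3|y|^4$,
\[
|\Psi_t-L^\mu\Psi|\le\eta+C\sqrt\mu\,(1+s^4),\qquad|\Psi-\phi|\le C\mu^{1/4}(1+H).
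\]
Differentiating $H$ gives, with $C_1,C_2$ independent of $\mu$ and $\eta$,
\[
L^\mu H\le C_2(s+s^2+s^3)-4\theta s^4\le C_1-\theta s^4 .
\]

For small $\mu$ we thus have $|\Psi_t-L^\mu\Psi|\le\eta(2+\theta s^4)$, $|\Psi-\phi|\le\eta(1+H)$ and $|u_0^\mu-u_0|\le\eta$. It follows that the smooth function
\[
Z=\Psi+\eta\big(3+2H+(2C_1+3)t\big)
\]
satisfies $Z_t-L^\mu Z\ge\eta$ and $Z(\cdot,\cdot,0)\ge u_0^\mu$, and tends to infinity with $|x|+|y|$. If $u^\mu-Z-\tau/(T-t)$ were positive somewhere for some $\tau>0$, it would attain its maximum at a time in $(0,T)$. This contradicts the definition of a viscosity subsolution, so $u^\mu\le Z$. The same argument applies to $-u^\mu$, and hence
\[
|u^\mu-u|\le\eta\big(5+3H+(2C_1+3)T\big)\quad\text{for all small }\mu.
\]
As $H\to0$ locally uniformly and $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Vanishing variable friction}\label{sec:van}

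From now on \eqref{ell} and \eqref{as1}--\eqref{as3} are in force and $\ep\in(0,1)$. The main theorem rests on two results. The first contains Theorem~\ref{thm:m} and is proved in Section~\ref{sec:adj}.

\begin{thm}\label{thm:adj}
For each $\ep$ there is a positive $m^\ep\in C^{2,\al}(\ol U)$ with
\begin{equation}\label{ade}
\dv J_\ep m^\ep=0\ \text{ in }U,\qquad J_\ep m^\ep\cdot\nu=0\ \text{ on }\pl U,\qquad\int_Um^\ep dx=1 .
\end{equation}
As $\ep\to0$, these functions converge uniformly on $\ol U$ to a solution of \eqref{ad1}--\eqref{ad3}, which is the only solution in $C(\ol U)\cap C^2(\ol U\setminus\pl V)$.
\end{thm}

The second is the comparison lemma, proved at the end of this section. Write $V_r=\{d<r\}$. Fix $\delta>0$ so small that $\ol{V_\delta}\subset U$ and that, in a neighborhood of $\{|d|\le\delta\}$, $d$ is $C^2$ and $\lam=\lam_0(d)$. In $V_\delta$ put
\[
k_\ep=\frac{\lam_0'(d)}{\lam+\ep}\ge0 .
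\]
Thus $D\lam/(\lam+\ep)$ equals $k_\ep Dd$ in $V_\delta\setminus V$, while $D\lam$ and $k_\ep$ vanish on $\ol V$. For continuous vector fields $\beta^\ep$ on $\ol U$, set
\[
P_\ep v=a_{ij}v_{x_ix_j}+\beta^\ep\cdot Dv-\frac{aDv\cdot D\lam}{\lam+\ep}.
\]

\begin{lem}\label{lem:key}
Let $\beta\in C^{0,\al}(\ol U;\R^n)$.

\emph{(i)} Every viscosity solution $v\in C(\ol V)$ of $a_{ij}v_{x_ix_j}+\beta\cdot Dv=0$ in $V$, $aDv\cdot\nu=0$ on $\pl V$ is constant.

\emph{(ii)} Let $\ep\to0$ along a sequence, with $\beta^\ep\to\beta$ uniformly. Suppose that $v^\ep\in C^2(\ol U)$ are uniformly bounded, converge locally uniformly in $\ol U\setminus\pl V$, and satisfy
\begin{equation}\label{small}
\lim_{(r,\ep)\to(0,0)}\ \sup_{V_r}\frac{|P_\ep v^\ep|}{1+k_\ep}=0 .
\end{equation}
Then $v^\ep$ converges uniformly on $\ol U$, and the limit is constant on $\ol V$.
\end{lem}

We record two elementary facts. First, since
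\[
m^\ep L_\ep\phi=\dv\Big(\frac{m^\ep aD\phi}{\lam+\ep}-\phi J_\ep m^\ep\Big)+\phi\dv J_\ep m^\ep,
\]
every solution of \eqref{ade} satisfies Green's formula
\begin{equation}\label{green}
\int_Um^\ep L_\ep\phi\,dx=\int_{\pl U}\frac{m^\ep\,aD\phi\cdot\nu}{\lam+\ep}\,dS\qquad\text{for }\phi\in C^2(\ol U).
\end{equation}
Second, because $U$ is connected,
\begin{equation}\label{comp}
\text{each component of $U\setminus\ol V$ has a boundary point on $\pl V$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the maximum principle and (S), $u^\ep\in C^{2,\al}(\ol U)$ and $|u^\ep|\le\max|g|$. Equation \eqref{Dir} reads $P_\ep u^\ep=0$ with $\beta^\ep=2(\lam+\ep)b$. On compact subsets of $\ol U\setminus\pl V$ the coefficients of $P_\ep$ are bounded in $C^{0,\al}$ independently of $\ep$. By (S), any sequence $\ep\to0$ has a subsequence along which $u^\ep$ converges in $C^2_{\rm loc}(\ol U\setminus\pl V)$.

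By Lemma~\ref{lem:key}(ii), the convergence is uniform on $\ol U$ and the limit $u$ is constant on $\ol V$. So $u$ satisfies \eqref{out} and \eqref{in}. Taking $\phi=u^\ep$ in \eqref{green} and using Theorem~\ref{thm:adj}, we obtain \eqref{flux}.

It remains to prove uniqueness, which also gives the convergence of the whole family. Let $v$ be the difference of two solutions of \eqref{out}--\eqref{flux}. By Lemma~\ref{lem:key}(i), $v$ equals a constant $c$ on $\ol V$, and we may take $c\ge0$. Since $v=0$ on $\pl U$, the maximum principle in $U\setminus\ol V$ gives $0\le v\le c$. If $c>0$, then \eqref{comp} and (MP) show that $aDv\cdot\nu<0$ everywhere on $\pl U$, contrary to \eqref{flux}. Hence $c=0$ and $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $v$ denote the solution in (i), or the limit in (ii). Fix $x_0\in V$ and $\eta>0$. Choose an open ball $B\ni x_0$ with $\ol B\subset V$ and $|v-v(x_0)|<\eta$ on $\ol B$, and a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in $B$. Consider
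\[
a_{ij}z_{x_ix_j}+\beta\cdot Dz-\chi z=-1\ \text{ in }V,\qquad aDz\cdot\nu=1\ \text{ on }\pl V .
\]
As $V$ is connected, (MP) shows that a solution of the homogeneous problem is constant, and it is then zero because $\chi\not\equiv0$. So (S) provides a solution $z$. Extend it to a function in $C^2(\ol U)$ and multiply it by a small positive number. Then $|z|\le\eta$ and
\begin{equation}\label{z}
a_{ij}z_{x_ix_j}+\beta\cdot Dz<0\ \text{ on }\ol V\setminus B,\qquad aDz\cdot\nu>0\ \text{ on }\pl V .
\end{equation}

(i) By \eqref{z} and the definition of a subsolution, $v-z$ attains its maximum over $\ol V$ in $B$. Hence $v\le v(x_0)+3\eta$. Since $\eta$ and $x_0$ are arbitrary, $v$ is constant.

(ii) Recall that $Dd=\nu$ on $\pl V$. By \eqref{z} and continuity, there is $\kappa>0$ such that
\[
P_\ep z\le-2\kappa(1+k_\ep)\quad\text{in }V_r\setminus B
\]
for all small $r$ and $\ep$. Using \eqref{small}, fix such an $r<\delta$ for which also $|P_\ep v^\ep|\le\kappa(1+k_\ep)$ in $V_r$ for all small $\ep$. The function
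\[
\Phi(x)=\int_0^{d(x)}\lam_0(s)e^{-Ks}\,ds
\]
is $C^2$ in $V_\delta$, zero on $\ol V$, and equal to a positive constant on $\pl V_r$. In $V_r\setminus V$ we have $D\Phi=\lam e^{-Kd}Dd$ and $\lam_0'(d)-k_\ep\lam=\ep k_\ep$. With $q=aDd\cdot Dd\in[\theta,\Theta]$, this gives
\[
P_\ep\Phi=e^{-Kd}\big[\ep k_\ep q+\lam\,(a_{ij}d_{x_ix_j}+\beta^\ep\cdot Dd-Kq)\big].
\]
Hence $P_\ep\Phi\le\Theta\ep k_\ep$ in $V_r$ for a large $K$ independent of $\ep$.

Choose $N>0$ with $N\Phi\ge2\sup_\ep\max|v^\ep|$ on $\pl V_r$, and let
\[
h^\pm=\pm\big(v^\ep-v(x_0)\big)-z-N\Phi .
\]
For small $\ep$ we have $h^\pm\le2\eta$ on $\ol B\cup\pl V_r$, and
\[
P_\ep h^\pm\ge\kappa(1+k_\ep)-N\Theta\ep k_\ep>0\quad\text{in }V_r\setminus\ol B .
\]
So $h^\pm$ has no local maximum in $V_r\setminus\ol B$, and therefore
\[
|v^\ep-v(x_0)|\le3\eta+N\Phi\quad\text{in }V_r .
\]
The right hand side does not depend on $\ep$. It equals $3\eta$ on $\ol V$ and is at most $4\eta$ in some $V_{r'}$ with $r'>0$. On the compact set $\ol U\setminus V_{r'}$ the $v^\ep$ converge uniformly by hypothesis. As $\eta$ is arbitrary, they form a Cauchy sequence in $C(\ol U)$, and their limit equals $v(x_0)$ on $\ol V$.
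\end{proof}

\section{The proof of Theorem~\ref{thm:adj}}\label{sec:adj}

We begin with the classical existence of an invariant density for a fixed uniformly elliptic operator.

\begin{lem}\label{lem:dens}
Let $\Omega$ be a bounded connected $C^{2,\al}$ open set. Let $A$ be a positive definite matrix field and $f$ a vector field, both in $C^{1,\al}(\ol\Omega)$. Then some positive $\rho\in C^{2,\al}(\ol\Omega)$ satisfies
\[
\cE\rho:=\dv(AD\rho+\rho f)=0\ \text{ in }\Omega,\qquad\cB\rho:=(AD\rho+\rho f)\cdot\nu=0\ \text{ on }\pl\Omega .
\]
\end{lem}

\begin{proof}
Let $h$ be the exponential of a large multiple of a $C^{2,\al}$ defining function of $\Omega$, so that $\cB h>0$. Take $R$ with $(R-\cE)h>0$. If $(R-\cE)v\ge0$ and $\cB v=0$, then $v\ge0$. Otherwise, for some $t>0$, the function $v+th$ would have minimum zero, which is incompatible with $(R-\cE)(v+th)>0$ and $\cB(v+th)>0$.

By (S) and (MP), the solution operator of $(R-\cE)v=\varphi$, $\cB v=0$ therefore exists and satisfies the hypotheses of (KR). We obtain $\rho>0$ and $\tau\in\R$ with $\cE\rho=\tau\rho$ and $\cB\rho=0$. Integration over $\Omega$ shows that $\tau=0$.
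\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Lemma~\ref{lem:dens} on $U$ gives $m^\ep$. On $V$, with $A=a$ and $f_j=(a_{ij})_{x_i}$, it gives a positive solution $\psi\in C^{2,\al}(\ol V)$ of \eqref{ad2}. Extend $\psi$ to a positive function in $C^{2,\al}(\ol U)$ and put $F_j=(a_{ij}\psi)_{x_i}$. Then
\begin{equation}\label{F}
\dv F=0\ \text{ on }\ol V,\qquad F\cdot Dd=0\ \text{ on }\pl V,
\end{equation}
and, for every $C^2$ function $w$,
\begin{equation}\label{prod}
\begin{aligned}
(a_{ij}\psi w)_{x_i}&=\psi a_{ij}w_{x_i}+wF_j,\\
(a_{ij}\psi w)_{x_ix_j}&=\psi a_{ij}w_{x_ix_j}+2F\cdot Dw+w\dv F .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 1: compactness.} Let $\hat m^\ep=m^\ep/\max m^\ep$ and $w^\ep=\hat m^\ep/\psi$. After multiplication by $\lam+\ep$, the equation and the boundary condition in \eqref{ade} satisfy the hypotheses of (S) on compact subsets of $\ol U\setminus\pl V$, uniformly in $\ep$. So any sequence $\ep\to0$ has a subsequence along which $\hat m^\ep$ converges in $C^2_{\rm loc}(\ol U\setminus\pl V)$.

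By \eqref{prod}, with $\beta^\ep=2F/\psi-2(\lam+\ep)b$, the equation $\dv J_\ep(\psi w^\ep)=0$ becomes
\[
P_\ep w^\ep=-\frac{w^\ep}\psi\Big(\dv F-\frac{F\cdot D\lam}{\lam+\ep}-2(\lam+\ep)\dv(\psi b)\Big).
\]
The middle term in parentheses is zero in $V$ and has modulus $k_\ep|F\cdot Dd|$ in $V_\delta\setminus V$. Since $w^\ep$ is uniformly bounded, \eqref{small} follows from \eqref{F}, the vanishing of $\lam$ on $\ol V$, and continuity.

By Lemma~\ref{lem:key}(ii), $\hat m^\ep$ converges uniformly on $\ol U$ to a function $\hat m\ge0$ with $\max\hat m=1$. This limit solves \eqref{ad1} and equals $c\psi$ on $\ol V$ for some $c\ge0$. In particular it solves \eqref{ad2}.

\smallskip
\emph{Step 2: positivity.} We first show that $c>0$. Let $\zeta(s)=e^{-Ks}\max(\delta^2-s^2,0)^2$ and
\[
\phi^\ep(x)=\int_0^{d(x)}(\lam_0(s)+\ep)\,\zeta(s)\,ds .
\]
Then $\phi^\ep\in C^2(\ol U)$, and $D\phi^\ep=0$ where $|d|\ge\delta$. Where $|d|<\delta$, we have $D\phi^\ep=(\lam+\ep)\zeta(d)Dd$ and
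\[
L_\ep\phi^\ep=\zeta'(d)\,aDd\cdot Dd+\zeta(d)\big(a_{ij}d_{x_ix_j}+2(\lam+\ep)\,b\cdot Dd\big).
\]
So $L_\ep\phi^\ep$ converges uniformly on $\ol U$ to a function $G$ that vanishes where $|d|\ge\delta$. Since $\zeta'\le-K\zeta$ on $(0,\delta)$, we can fix $K$ so large that $G<0$ where $0<d<\delta$. Green's formula \eqref{green} gives, in the limit,
\[
\int_U\hat m\,G\,dx=0 .
\]
If $c=0$, this identity forces $\hat m=0$ in $V_\delta$. By \eqref{comp} and (MP), $\hat m$ then vanishes on every component of $U\setminus\ol V$, which contradicts $\max\hat m=1$. Thus $c>0$.

Next, \eqref{comp} and (MP) imply that
\begin{equation}\label{pos}
\begin{gathered}
\text{a nonnegative solution of \eqref{ad1} which is continuous on $\ol U$}\\
\text{and positive on $\ol V$ is positive on $\ol U$.}
\end{gathered}
\end{equation}
Hence $m=\hat m/\int_U\hat m\,dx$ solves \eqref{ad1}--\eqref{ad3}, and $m^\ep=\hat m^\ep/\int_U\hat m^\ep dx\to m$ uniformly along the subsequence.

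\smallskip
\emph{Step 3: uniqueness.} Let $\tilde m$ be another solution of \eqref{ad1}--\eqref{ad3}. Use test functions of the form $\psi\phi$ in \eqref{ad2}. By \eqref{F} and \eqref{prod}, $\tilde m/\psi$ solves the problem in Lemma~\ref{lem:key}(i) with $\beta=2F/\psi$, so it is constant on $\ol V$. Consequently $\tilde m/m$ equals a constant $t_0$ on $\ol V$.

Let $t=\min_{\ol U}\tilde m/m$. Then $\tilde m-tm$ is a nonnegative solution of \eqref{ad1} that has a zero. By \eqref{pos} it cannot be positive on $\ol V$, so $t=t_0$. Exchanging $m$ and $\tilde m$ shows that also $\max_{\ol U}\tilde m/m=t_0$. Thus $\tilde m=t_0m$, and $t_0=1$ by \eqref{ad3}.

Since the limit does not depend on the subsequence, the whole family $m^\ep$ converges to $m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} H.~Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976), 620--709.

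\bibitem{E} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{FH} M.~Freidlin and W.~Hu, \emph{Smoluchowski--Kramers approximation in the case of variable friction}, J. Math. Sci. \textbf{179} (2011), 184--207; arXiv:1203.0603.

\bibitem{FHW} M.~Freidlin, W.~Hu and A.~Wentzell, \emph{Small mass asymptotic for the motion with vanishing friction}, Stochastic Process. Appl. \textbf{123} (2013), 45--75; arXiv:1201.1242.

\bibitem{FKW} M.~Freidlin, L.~Koralov and A.~Wentzell, \emph{On diffusions in media with pockets of large diffusivity}, arXiv:1710.03555.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HMVW} S.~Hottovy, A.~McDaniel, G.~Volpe and J.~Wehr, \emph{The Smoluchowski--Kramers limit of stochastic differential equations with arbitrary state-dependent friction}, Comm. Math. Phys. \textbf{336} (2015), 1259--1283.

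\bibitem{IST} H.~Ishii, P.~E.~Souganidis and H.~V.~Tran, \emph{On the Langevin equation with variable friction}, arXiv:1705.05478 (2017).

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\end{thebibliography}

\end{document}
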